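\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{NONLINEAR STABILITY AND COLLAPSE OF ROLLING TACHYON MATTER}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask when the dust attractor of the rolling tachyon survives
inhomogeneities in full general relativity. For $V\sim\phi^{-n}$ on a
three-torus the threshold is $n=7/3$, and not the value $n=2$ at which dust
behaviour begins. For $2<n<7/3$ we prove, without symmetry, that small
perturbations decay and never form caustics. If $\int^\infty\phi^{4/3}V\,d\phi$
converges, as it does for $n>7/3$ and for the exponential potential, there are
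arbitrarily small perturbations for which the rolling solution breaks down in
finite time. At $n=7/3$ the size of the torus decides. The stability theorem
holds for a general class of k-essence fields and also covers the
decelerating solutions of the inverse square potential.
\end{abstract}

\section{Introduction}
The decay of an unstable D-brane leaves a condensate with finite energy
density and vanishing pressure \cite{sen}, which makes the rolling tachyon a
natural candidate for dark matter. Sami, Chingangbam and Qureshi
\cite{scq,scq2} studied the exponential potential and found that dust is the
late time attractor of the homogeneous equations. They concluded that the
field could be dark matter, provided the problem of caustics is overcome.
The homogeneous attractor is dust whenever the potential falls faster than
$\phi^{-2}$, see Ref.~\cite{af}, while the inverse square potential gives
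power law expansion \cite{pad,al}. Linear fluctuations grow in the
exponential model \cite{frolov}, and Felder, Kofman and Starobinsky
\cite{fks} found caustics from a free streaming approximation supported by
numerical solutions. Caustics have since been regarded as inevitable for all
potentials steeper than $\phi^{-2}$ \cite{gns}. See also Ref.~\cite{btv} for
the role of the acoustic horizon in tachyon condensation.

Rigorous stability results for decelerating universes are recent. Bernhardt
\cite{bern} proved stability of $a=t^{\ell}$, $2/3<\ell<1$, for a canonical
scalar field with exponential potential. Bernhardt, Fajman and Wyatt
\cite{bfw} proved stability of the Einstein--de Sitter universe for
polytropic fluids, after numerical evidence for polytropic index above three
\cite{fm}. These are the closest results to ours. Neither applies to the
tachyon, whose equation is quasilinear and whose pressure is not a function
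of the density alone.

We shall locate the stability threshold for the self-gravitating tachyon.
The exponential model of Ref.~\cite{scq} is on the unstable side, but there
is a window of potentials for which the attractor is dust and small
inhomogeneities produce no caustics. This follows from a criterion for
general scalar Lagrangians, which contains the range of Ref.~\cite{bern} and
irrotational polytropes of index above three as special cases.

\section{ROLLING TACHYON AS DARK MATTER}
In units $8\pi G=1$ the action is
\begin{equation}
\int d^4x\sqrt{-g}\Big(\tfrac12R_g+L(\phi,X)\Big),\qquad
X=-g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi ,
\end{equation}
with $L=-V(\phi)\sqrt{1-X}$ for the tachyon. We take $V$ smooth and positive
with $V_{,\phi}<0$. Where $X>0$ the field is an irrotational perfect fluid
with velocity $u_\mu=-\partial_\mu\phi/\sqrt X$, pressure $p=L$, density
$\rho=2XL_X-L$ and squared sound speed $c^2=(\partial p/\partial\rho)_\phi$.
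For the tachyon
\begin{equation}
\rho=\frac{V}{\sqrt{1-X}},\qquad p=-\frac{V^2}{\rho},\qquad
c=\frac V\rho=\sqrt{1-X}.
\end{equation}
For general smooth $L$ we work in an open set of $(\phi,X)$ where $X>0$,
$L_X>0$ and $0<c^2\le1$. There $p$ and $X$ are functions of $(\phi,\rho)$, and
\begin{equation}
\partial_\rho\ln X=\frac{2c^2}{\rho+p}. \label{X}
\end{equation}

Space is $T^3=(\mathbb R/2\pi\mathbb Z)^3$ with flat metric $\gamma_0$. A
\emph{rolling solution} is a smooth solution in the above regime ($0<X<1$ for
the tachyon) foliated by compact level sets of $\phi$. We write $h$, $\theta$
and $\sigma$ for their metric, expansion and shear, and we transport spatial
coordinates along $u$. A \emph{homogeneous solution} is an expanding flat FRW
rolling solution $-dt^2+a^2\gamma_0$, $\phi=\bar\phi(t)$, with $\bar\phi$
increasing. We put $H=\dot a/a$ and $w=\bar p/\bar\rho$.

Initial data consist of $(h,\phi)$, the second fundamental form and the
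normal derivative of $\phi$, subject to the constraints. We call a
homogeneous solution \emph{stable with rate} $\nu>0$ if the following holds
for every initial time. All smooth data close enough to its data in
$H^8\times H^7$ give a rolling solution that is future causally geodesically
complete. On the level sets $\phi=\bar\phi(t)$ the metric $a^{-2}h$ converges
to a flat metric near $\gamma_0$, and
\begin{equation}
|\rho/\bar\rho-1|+|\theta/3H-1|+|\sigma|/H\le Ct^{-\nu}. \label{decay}
\end{equation}
In particular $\phi$ stays smooth, so that no caustic forms.

\begin{theorem}\label{T1}
Suppose $\phi V_{,\phi}/V\to-n$ as $\phi\to\infty$, and consider any
homogeneous tachyon solution.
\begin{itemize}
\item[(a)] If $2<n<7/3$, then $w\to0$ and the solution is stable with every
rate $\nu<(n-2)/2$.
\item[(b)] If $n=2$ and $\phi^2V\to V_0\in(0,2/\sqrt3)$, then
$w\to w_*\in(-1/3,0)$ and the solution is stable with every rate
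$\nu<-2w_*/(1+w_*)$.
\item[(c)] If $n=7/3$ and $\phi^{7/3}V\to V_0>0$, then $at^{-2/3}\to a_*>0$.
The solution is stable with some rate if $27V_0^2>32a_*^2$. If
$27V_0^2<32a_*^2$, there are arbitrarily small smooth perturbations that grow
to a fixed size.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Suppose $\int^\infty\phi^{4/3}V\,d\phi<\infty$, and fix a homogeneous tachyon
solution and a large enough $\phi_0$. There are smooth data on $\phi=\phi_0$,
depending on a small $k>0$, which equal the homogeneous data outside a ball,
converge to them in $C^\infty$ as $k\to0$, and have the following properties.
\begin{itemize}
\item[(a)] On $T^3$ no rolling solution with these data reaches
$\phi=\phi_0+Ck^{-3/2}$.
\item[(b)] On $\mathbb R^3$ their maximal globally hyperbolic development, in
which only $X<1$ is required, is future incomplete: the central timelike
geodesic has future length at most $Ck^{-3/2}$.
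\end{itemize}
\end{theorem}

The stability statements follow from a general criterion. Let $s=\ln a$, let
a prime denote $\partial_s$, and until Section~\ref{collapse} let $c$ be the
background sound speed. Define
\begin{equation}
\epsilon=\tfrac32(1+w)=-\frac{H'}{H},\qquad \lambda=\frac1{aH},\qquad
q=c\lambda .
\end{equation}
Thus $q$ measures the comoving Jeans length, and $\lambda'/\lambda=(1+3w)/2$.
Parametrize the density by $\rho=\bar\rho+(\bar\rho+\bar p)\delta$ and set
$\Pi(s,\delta)=c^{-2}\,\partial_\rho p(\bar\phi,\rho)$.

\begin{theorem}\label{T3}
Let a homogeneous solution for the Lagrangian $L$ exist for all large $s$.
Assume that, as $s\to\infty$,
\begin{itemize}
\item[(i)] $w\to w_*>-1/3$ and $w'\to0$;
\item[(ii)] $q'/q\to\beta$, where $0\le\beta<\mu:=\frac12(1-9w_*)$;
\item[(iii)] $\liminf q^2>J:=\frac32(1-w_*)(1+3w_*)$;
\item[(iv)] for some $\delta_0>0$ the states with $|\delta|\le\delta_0$ are in
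the allowed regime, and $\partial_s^i\partial_\delta^j\Pi$ is bounded there
for $i\le1$ and each $j$.
\end{itemize}
Then the solution is stable with some rate. If $q\to\infty$, every rate
$\nu<(\mu-\beta)/[3(1+w_*)]$ is allowed.
\end{theorem}
Note that $\beta>0$ implies $q\to\infty$, and hence (iii).

We use the standard local theory. In wave coordinates the equations for
$(g,\phi)$ are quasilinear wave equations with diagonal principal part and
coefficients that depend on at most first derivatives. They are well posed in
$H^m\times H^{m-1}$ for $m\ge4$ \cite{hkm}. The time of existence is
controlled by the norm with $m=4$ and the hyperbolicity constants, and smooth
data stay smooth for that time. As the sound cone lies within the light cone,
we have geometric uniqueness in domains of dependence, Cauchy stability and a
maximal development \cite{cbg}. By Cauchy stability, the perturbations in
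Theorems \ref{T1}(c) and \ref{T2} also arise from arbitrarily small
perturbations at any earlier time.

\subsection{LATE TIME DYNAMICS IN FRW COSMOLOGY}\label{frw}
We check the hypotheses of Theorem \ref{T3} for the tachyon. The attractors
themselves are known \cite{af,al}. Dropping bars,
\[
\ddot\phi=-(1-\dot\phi^2)\big(3H\dot\phi+V_{,\phi}/V\big),\qquad 3H^2=\rho .
\]
Since $\rho$ decreases, $\dot\phi$ stays away from $1$ while $\phi$ is
bounded. Since $V_{,\phi}<0$, it also stays away from $0$ while $\phi$ is
bounded. So the solution is global and $\phi\to\infty$. With $z=2/(3H)$ the
equations become
\begin{equation}
\frac{dz}{d\phi}=\sqrt{1-c^2},\qquad c=\tfrac34Vz^2,\qquad
\frac{ds}{d\phi}=\frac{2}{3z\sqrt{1-c^2}} . \label{z}
\end{equation}
Hence $z\le\phi+C$ and $s\to\infty$. Moreover
\begin{equation}
w=-c^2,\quad
\frac{c'}c=\frac32z\sqrt{1-c^2}\,\frac{V_{,\phi}}V+3(1-c^2),\quad
\Pi=\frac1{(1+(1+w)\delta)^2}. \label{cprime}
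\end{equation}
In particular (i) implies (iv).

If $\phi^2V\to0$, then (\ref{z}) gives $c\to0$ and $z\sim\phi\sim t$. For
$n>2$, Eq.~(\ref{cprime}) then gives $c'/c\to3-3n/2$. So (i) holds with
$w_*=0$, and
\[
\mu=\tfrac12,\qquad J=\tfrac32,\qquad \beta=\tfrac12(7-3n).
\]
We have $0<\beta<\mu$ exactly when $2<n<7/3$, which is case (a). In case (c)
we have $\beta=0$ and $c=O(\phi^{-1/3})$. Thus $z=\phi+O(\phi^{1/3})$ and
$s-\frac23\ln\phi$ converges. Therefore $q=9Vz^3/(8a)\to q_*=9V_0/(8a_*)$, and
(iii) reads $27V_0^2>32a_*^2$.

In case (b) the ratio $\zeta=z/\phi$ obeys
\[
\phi\,\frac{d\zeta}{d\phi}
=\sqrt{1-(\tfrac34\phi^2V)^2\zeta^4}-\zeta .
\]
The right side is strictly decreasing in $\zeta$, and its limit has a single
positive zero, so $\zeta$ tends to that zero. Then $c\to c_*$, where
$c_*=\frac34V_0(1-c_*^2)$, and $c'\to0$ by (\ref{cprime}). The condition
$V_0<2/\sqrt3$ means $c_*^2<1/3$. Finally $\beta=(1+3w_*)/2>0$ and
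$\mu-\beta=-6w_*>0$. So Theorem \ref{T3} implies all the stability statements
of Theorem \ref{T1}.

\section{INHOMOGENEOUS DYNAMICS AND STABILITY}
We now prove Theorem \ref{T3}, using $\phi$ as the clock. Sound waves are
then governed by the Raychaudhuri equation and gravitational waves by the
Bianchi equations, whose hyperbolic form in comoving frames goes back to
Ref.~\cite{fried}. Spatial averages are treated separately, as in
Refs.~\cite{bern,foow}.

\subsection{FIELD EQUATIONS ON THE LEVEL SETS}
Define $t$ by $\phi=\bar\phi(t)$. Then $g=-N^2dt^2+h$ with
$N=(\bar X/X)^{1/2}$, and the acceleration of $u$ is $\nabla\ln N$. Put
\begin{equation}
\varpi=\frac{p-\bar p}{\bar\rho+\bar p}=c^2\!\int_0^\delta\!\Pi\,d\delta,\qquad
f=N(1+\delta+\varpi),\qquad \chi=N^2\Pi .
\end{equation}
These quantities and $N$ are functions of $(s,\delta)$. By (\ref{X}),
\begin{equation}
\begin{gathered}
\partial_\delta N=-c^2\chi/f,\qquad N=1-c^2\delta+O(\delta^2),\\
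f=1+\delta+O(\delta^2),\qquad \chi=1+O(\delta).
\end{gathered}\label{N}
\end{equation}
Since $c\le1$ and $c'/c$ is bounded, all of them satisfy the bounds in (iv)
for small $\delta$.

Let $E,B$ be the electric and magnetic Weyl tensors, and let $\Ric$ and $R$
be the curvatures of the leaves. A circle denotes the trace-free part and $*$
a contraction with constant coefficients. Every irrotational perfect fluid
satisfies the following equations \cite[Secs.~2.2 and 2.4]{eve}, in which
$D_u$ is the Fermi derivative and the metric is $h$:
\begin{gather*}
D_u\rho=-\theta(\rho+p),\qquad
D_u\theta=N^{-1}\Delta N-\tfrac13\theta^2-|\sigma|^2-\tfrac12(\rho+3p),\\
D_u\sigma=-\theta\sigma+(N^{-1}\nabla^2N-\Ric)^\circ,\qquad
\dv\sigma=\tfrac23\nabla\theta,\qquad \curl\sigma=B,\\
D_uE=\curl B-\theta E-\tfrac12(\rho+p)\sigma+\sigma*E+\nabla\ln N*B,\\
D_uB=-\curl E-\theta B+\sigma*B+\nabla\ln N*E,\\
\Ric^\circ=E-\tfrac13\theta\sigma+(\sigma^2)^\circ,\qquad
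R=2\rho-\tfrac23\theta^2+|\sigma|^2 .
\end{gather*}
For a covariant spatial two-tensor $A$ we have
$A'=(N/H)(D_uA+\frac23\theta A+\sigma*A)$. Rescale the covariant components by
\begin{equation}
h=a^2\gamma,\quad \theta=H(3+y),\quad \sigma=Ha^2\Sigma,\quad
(E,B)=Ha\,(\cE,\cB).
\end{equation}
From now on all operators, integrals and averages $\av{\cdot}$ refer to
$\gamma$. Let $\|\cdot\|_j$ be the flat $H^j$ norm and $\|\cdot\|$ the $L^2$
norm, and set
\begin{equation}
Z=\|\delta\|_4+q\|\nabla\delta\|_4+\|y\|_4+\|\Sigma\|_4+\|\cE\|_3+\|\cB\|_3 .
\end{equation}
We work on an interval $[s_0,s_1)$ on which
\begin{equation}
Z+\|\gamma-\gamma_0\|_4\le\eta , \label{boot}
\end{equation}
with $\eta$ small and $s_0$ large. There $\lambda\ge1$, since
$\lambda\to\infty$ by (i), and $q$ is bounded below. Flat and covariant
Sobolev norms of tensors are equivalent up to order four. Constants $C$ do
not depend on $\eta,s_0,s_1$. We write $O_j(Z^2)$ for a term with $H^j$ norm
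at most $CZ^2$. The symbol $\xi$ denotes any bound $CZ+o(1)$, where $o(1)$
depends only on $s$ and tends to zero. We use without comment the product and
composition estimates in $H^j(T^3)$.

The constraints become
\begin{gather}
\dv\Sigma=\tfrac23\nabla y,\qquad \curl\Sigma=\cB, \label{cod}\\
\Ric^\circ=\lambda^{-1}\cE-\lambda^{-2}\big(\Sigma+O_4(Z^2)\big),\qquad
\lambda^2R=4(\epsilon\delta-y)+O_4(Z^2). \label{gauss}
\end{gather}
Together with (\ref{N}) they give
\begin{equation}
\lambda\|\Ric\|_3+\lambda\|\nabla N\|_4\le CZ . \label{key}
\end{equation}
This bound will absorb the large factor $\lambda$ in every error term. The
evolution equations are
\begin{align}
\gamma'&=2(N-1+\tfrac13Ny)\gamma+2N\Sigma, \label{eg}\\
\delta'&=-fy+\Big(3w-\frac{w'}{1+w}\Big)\delta+3(1+\delta-f), \label{ed}\\
y'&=\lambda^2\Delta N-(2-\epsilon)y-\epsilon\delta+O_4(Z^2), \label{ey}\\
\Sigma'&=\lambda^2(\nabla^2N-N\Ric)^\circ-(3-\epsilon)\Sigma+O_4(Z^2),
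\label{es}\\
\cE'&=\lambda N\curl\cB-(2-\epsilon)\cE-\epsilon\lambda^{-1}\Sigma+O_3(Z^2),
\label{ee}\\
\cB'&=-\lambda N\curl\cE-(2-\epsilon)\cB+O_3(Z^2). \label{eb}
\end{align}
Equation (\ref{ey}) is the expansion of the exact identity
\[
y'=\lambda^2\Delta N+\epsilon y+3\epsilon(1-N)
-N\big[2y+\tfrac13y^2+|\Sigma|^2+\epsilon(\delta+3\varpi)\big].
\]
The remainders in (\ref{ee}) and (\ref{eb}) include $\lambda\nabla N*\cB$ and
$\lambda\nabla N*\cE$, which are controlled by (\ref{key}). Since
$N=f=\chi=1$ at $\delta=0$ for all $s$, we also have
\begin{equation}
\|\gamma'\|_4+\sup\big(|N'|+|f'|+|\chi'|\big)\le CZ . \label{slow}
\end{equation}

\subsection{SPATIAL AVERAGES}
The evolution equations admit growing homogeneous modes, which correspond to
spatial curvature. They are excluded on the torus because the average
curvature is of second order.

\begin{lemma}\label{L1}
Let $\omega^A$ be the $\gamma$-harmonic one-form cohomologous to $dx^A$,
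$A=1,2,3$. Under (\ref{boot}),
\begin{gather*}
\|\nabla\omega^A\|\le C\|\Ric\|,\qquad \|(\omega^A)'\|\le C\|\gamma'\|,\\
\Big|\int R\Big|+\Big|\int\Ric^\circ(\omega^A,\omega^B)\Big|\le C\|\Ric\|^2 .
\end{gather*}
\end{lemma}
\noindent\emph{Proof.} Elliptic regularity gives
$\|\omega^A-dx^A\|_4\le C\eta$. So the $\omega^A$ are the differentials of
local coordinates, in which the inverse metric is
$\Gamma^{AB}=\omega^A\cdot\omega^B$. The formula for the Christoffel symbols
gives $|\nabla\omega|\le C|\nabla\Gamma|$. Bochner's identity reads
\[
\Delta\Gamma^{AB}=2\nabla\omega^A\cdot\nabla\omega^B+2\Ric(\omega^A,\omega^B).
\]
Hence $\|\nabla\Gamma\|\le C\|\Delta\Gamma\|\le C\eta\|\nabla\omega\|+C\|\Ric\|$,
and therefore $\|\nabla\omega\|+\|\nabla\Gamma\|\le C\|\Ric\|$. Integrating the
identity gives $\int\Ric(\omega^A,\omega^B)=O(\|\Ric\|^2)$. By Poincar\'e's
inequality, $\Gamma^{AB}$ and its inverse $\Gamma_{AB}$ differ from constants
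by $O(\|\Ric\|)$ in $L^2$. Since $R=\Gamma_{AB}\Ric(\omega^A,\omega^B)$, the
quadratic bound follows for $\int R$, then for $\int R\,\Gamma^{AB}$, and so
for the trace-free part. Finally $(\omega^A)'$ is exact, say $d\psi$.
Differentiating $\dv\omega^A=0$ gives $\Delta\psi=\dv(\gamma'*\omega^A)$, so
$\|d\psi\|\le C\|\gamma'\|$. \hfill$\Box$

\medskip
By the lemma and (\ref{key}), $\lambda^2\av R=O(Z^2)$. Averaging
(\ref{gauss}) and (\ref{ed}), and using $3w-\epsilon=\epsilon-3$, we obtain
\begin{equation}
\av y=\epsilon\av\delta+O(Z^2),\qquad
\av\delta'=-(3-\epsilon)\av\delta+O(\xi Z). \label{mean}
\end{equation}
For the shear, put $M^{AB}=\int\Sigma(\omega^A,\omega^B)$ and differentiate
using (\ref{es}). After one integration by parts, the Hessian term is at most
$C\lambda^2\|\nabla N\|\,\|\nabla\omega\|$. Splitting $N$ into its average and
the rest, the curvature term is at most
$C\lambda^2(\|\Ric\|^2+\|\nabla N\|\,\|\Ric\|)$. Both are $O(Z^2)$, so
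\begin{equation}
M'=-(3-\epsilon)M+O(Z^2). \label{M}
\end{equation}

The rest of the shear is determined by the constraints. The tensor
$\nabla_i\Sigma_{jl}-\nabla_j\Sigma_{il}$ is a linear combination of
$\curl\Sigma$ and $\dv\Sigma$. By (\ref{cod}), the flat curl and divergence of
each row of $\Sigma$ are therefore bounded in $H^3$ by
$C(\|\cB\|_3+\|y\|_4+\eta\|\Sigma\|_4)$. The flat integral of $\Sigma$ is
$M+O(\eta\|\Sigma\|)$. Fourier series now give
\begin{equation}
\|\Sigma\|_4\le C\big(|M|+\|\cB\|_3+\|y\|_4\big). \label{ell}
\end{equation}

\subsection{GRAVITATIONAL WAVES}
Define
\begin{equation}
F=\sum_{j=0}^3\int\big(|\nabla^j\cE|^2+|\nabla^j\cB|^2\big)+|M|^2+\av\delta^2 .
\end{equation}
Apply $\nabla^j$, $j\le3$, to (\ref{ee}) and (\ref{eb}). The commutator with
$\lambda N\curl$, acting on $\cB$, consists of terms
\[
\lambda\nabla^iN*\nabla^{j+1-i}\cB,\qquad
\lambda N\nabla^{i-1}\Ric*\nabla^{j-i}\cB\qquad(1\le i\le j),
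\]
and similarly for $\cE$. These are $O_0(Z^2)$ by (\ref{key}). The commutators
with $\partial_s$ are $O_0(Z^2)$ by (\ref{slow}). Since $\curl$ is formally
self-adjoint, the principal terms contribute
\[
\lambda\int N\big(\nabla^j\cE\cdot\curl\nabla^j\cB
-\nabla^j\cB\cdot\curl\nabla^j\cE\big)
=\lambda\int\nabla N*\nabla^j\cE*\nabla^j\cB=O(Z^3).
\]
The shear source contributes $O(\lambda^{-1}Z^2)$, and $\lambda^{-1}\to0$.
Adding (\ref{mean}) and (\ref{M}), and writing $\epsilon_*=\frac32(1+w_*)$, we
find
\begin{equation}
F'\le-2(2-\epsilon_*)F+\xi Z^2 . \label{F}
\end{equation}

\subsection{SOUND WAVES}
Put
\begin{equation}
U=\Delta^2\delta,\qquad T=3w_*U-f\Delta^2y .
\end{equation}
The operator $\Delta$ differs from the flat Laplacian by $O(\eta)$ as a map
$H^{j+2}\to H^j$ for $j\le3$. Thus
$\|\Delta^2\psi\|\simeq\|\psi-\av\psi\|_4$ and
$\|\nabla\Delta^2\psi\|\simeq\|\nabla\psi\|_4$, where $\simeq$ means
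equivalence up to constants. With (\ref{mean}) and (\ref{ell}) this gives
\begin{equation}
Z^2\simeq\|T\|^2+q^2\|\nabla U\|^2+F. \label{equiv}
\end{equation}
We claim that
\begin{equation}
\begin{gathered}
U'=T+r_1,\qquad T'=-\mu T+JU+q^2\dv(\chi\nabla U)+r_2,\\
\|r_1\|+q\|\nabla r_1\|+\|r_2\|\le\xi Z .
\end{gathered}\label{wave}
\end{equation}

To see this, note that $[\partial_s,\Delta]=\gamma'*\nabla^2+\nabla\gamma'*\nabla$.
By (\ref{slow}),
\[
\|[\partial_s,\Delta^2]\psi\|\le CZ\|\psi\|_4,\qquad
\|\nabla[\partial_s,\Delta^2]\psi\|\le CZ\|\nabla\psi\|_4 .
\]
In $[\Delta^2,f]y$ at least one derivative falls on $f$, so that
\[
q\|[\Delta^2,f]y\|_1\le Cq\|\nabla\delta\|_4\|y\|_4\le CZ^2 .
\]
The other terms of (\ref{ed}) are $3w_*\delta$ plus a function of
$(s,\delta)$ of the form $o(1)\delta+O(\delta^2)$. This proves the first
equation.

Next, $\lambda^2\Delta N=-q^2\dv((\chi/f)\nabla\delta)$ by (\ref{N}). Applying
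$\Delta^2$ gives $-q^2(\chi/f)\Delta U$ plus terms
$q^2\nabla^i(\chi/f)*\nabla^{6-i}\delta$ with $1\le i\le5$. These have $L^2$
norm at most $Cq^2\|\nabla\delta\|_4^2\le CZ^2$. Thus, in $L^2$,
\[
(\Delta^2y)'=-(2-\epsilon_*)\Delta^2y-\epsilon_*U-q^2(\chi/f)\Delta U+O(\xi Z).
\]
Insert this into $T'$, and use (\ref{slow}) and
$q^2\nabla\chi\cdot\nabla U=O_0(Z^2)$. The second equation follows, because
$\mu=2-\epsilon_*-3w_*$ and $J=\epsilon_*+3w_*(2-\epsilon_*)$.

As usual for damped waves (compare Refs.~\cite{am,foow}), we correct the
energy by a cross term. With $b=(\mu+\beta)/2$, which lies in $(0,\mu)$, let
\begin{equation}
G_0=\int\big(T^2+q^2\chi|\nabla U|^2-JU^2\big),\qquad
G=G_0+\int\big(2bUT+b\mu U^2\big).
\end{equation}
The function $U$ has zero average, and the first nonzero eigenvalue of
$-\Delta$ is $1+O(\eta)$. So (iii) gives $G_0\simeq\|T\|^2+q^2\|\nabla U\|^2$.
The same holds for $G$, since
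\[
T^2+2bUT+b\mu U^2=(T+bU)^2+b(\mu-b)U^2 .
\]
Differentiating with (\ref{wave}) and (\ref{slow}), we obtain
\begin{align*}
G'&=\int\Big(-2(\mu-b)T^2-2(b-\beta)q^2\chi|\nabla U|^2+2bJU^2\Big)+O(\xi Z^2)\\
&=-(\mu-\beta)G_0+2\beta J\int U^2+O(\xi Z^2).
\end{align*}
The middle term vanishes if $\beta=0$. If $\beta>0$ it is $O(q^{-2}Z^2)$, and
$q\to\infty$. In both cases
\begin{equation}
G'\le-(\mu-\beta)G_0+\xi Z^2 . \label{G}
\end{equation}

\subsection{GLOBAL EVOLUTION}
We have $F+G\simeq Z^2$, and $2(2-\epsilon_*)-\mu=(1+3w_*)/2>0$. Fix $\eta$
small and $s_0$ large. Then (\ref{F}) and (\ref{G}) give
$(F+G)'\le-2\kappa(F+G)$ for some $\kappa>0$. With (\ref{slow}),
\begin{equation}
Z(s)\le CZ(s_0)e^{-\kappa(s-s_0)},\qquad
\|\gamma(s)-\gamma(s_0)\|_4\le CZ(s_0). \label{exp}
\end{equation}
By Cauchy stability, data close in $H^8\times H^7$ give a solution that is
$C^6$ close to the homogeneous one until after $s_0$. The left side of
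(\ref{boot}) is then as small as we wish at $s_0$, and (\ref{exp}) keeps it
below $\eta/2$ on $[s_0,s_1)$.

Suppose $s_1$ is finite. The data on the leaves $s<s_1$ are bounded in
$H^4\times H^3$, and $(\phi,X)$ stays in a compact subset of the allowed
regime. The local theory evolves each leaf smoothly for a uniform time, with
uniform $C^2$ bounds. During a uniform part of that time $X$ stays in the
allowed regime and $\phi$ increases by a uniform amount. Starting close to
$s_1$, we extend the rolling solution and (\ref{boot}) beyond $s_1$. Hence
both hold for all $s\ge s_0$.

By (\ref{slow}) and (\ref{exp}), $\gamma$ converges in $H^4$, and the limit is
flat by (\ref{key}). Since $\ln t\sim\epsilon_*s$, the decay (\ref{decay})
follows. If $q\to\infty$, then $G_0=(1+o(1))G$. As $\xi\to0$, we may then take
any $\kappa<(\mu-\beta)/2$ at late times, which gives the stated rate.

Finally, $\partial_th$ is positive definite. Along a future directed causal
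geodesic with affine parameter $\tau$, the geodesic equation therefore gives
\[
\frac d{dt}\ln\Big(N^2\frac{dt}{d\tau}\Big)\le\frac{\partial_tN}N .
\]
The right side is integrable by (\ref{slow}) and (\ref{exp}). So $dt/d\tau$ is
bounded and the geodesic is complete. This proves Theorem \ref{T3}.

\subsection{THE CRITICAL POTENTIAL}
To finish Theorem \ref{T1}(c), let $q\to q_*$ with $0<q_*^2<J=3/2$. We show
that arbitrarily small perturbations leave the set (\ref{boot}) for a fixed
$\eta$. Equations (\ref{F}), (\ref{equiv}) and (\ref{wave}) did not use (iii),
and neither did the continuation argument. In this subsection $\xi$ stands
for $C\eta+o(1)$.

Let $\kappa_+>0$ solve $\kappa_+^2+\mu\kappa_+=J-q_*^2$. Choose
$\kappa_1\in(0,\kappa_+)$ with $J_1:=J-\kappa_1^2-\mu\kappa_1<2q_*^2$. Let $P$
be the flat Fourier projection on wave vectors of length one. It commutes with
$\dv(\chi\nabla\,\cdot)$ up to an operator of norm $O(\eta)$ from $H^1$ to
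$L^2$. Put
\begin{gather*}
A_+=P\big(T+(\mu+\kappa_+)U\big),\qquad A_-=P(T-\kappa_+U),\\
U_\perp=(1-P)U,\qquad T_\perp=(1-P)(T-\kappa_1U).
\end{gather*}
Up to errors of the size allowed in (\ref{wave}),
\begin{gather*}
A_+'=\kappa_+A_+,\qquad A_-'=-(\mu+\kappa_+)A_-,\qquad
U_\perp'=\kappa_1U_\perp+T_\perp,\\
T_\perp'=-(\mu+\kappa_1)T_\perp+J_1U_\perp+q^2\dv(\chi\nabla U_\perp).
\end{gather*}
Consequently
\[
W=F+\|A_-\|^2+\int\big(T_\perp^2+q^2\chi|\nabla U_\perp|^2-J_1U_\perp^2\big)
\]
satisfies $W'\le2\kappa_1W+\xi Z^2$. The next flat eigenvalue is $2$, and the
flat average of $U$ is $O(\eta Z)$, so $\|A_+\|^2+W\simeq Z^2$. Fix
$\vartheta\in(0,1)$ and let $\Phi=\|A_+\|^2-\vartheta W$. For small $\eta$ and
large $s_0$,
\[
\Phi'-(\kappa_++\kappa_1)\Phi
\ge(\kappa_+-\kappa_1)\big(\|A_+\|^2+\vartheta W\big)-\xi Z^2\ge0 .
\]
At $s_0$ take $y=\Sigma=0$ and $\gamma=(1+k\cos x^1)^4\gamma_0$. The
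constraints hold with
\[
\delta=\frac{\lambda^2R}{4\epsilon}=\frac{2\lambda^2k}{\epsilon}\cos x^1+O(k^2).
\]
Also $\cB=0$ and $\cE=O(\lambda k)$. For small $k>0$ we thus have
$Z\le C\|A_+\|$, with $C$ independent of $s_0$. If $\vartheta$ was chosen
small, $\Phi(s_0)>0$. Then $\Phi$ grows exponentially as long as (\ref{boot})
holds. Since $\Phi\le CZ^2$, (\ref{boot}) must eventually fail, however small
$k$ is.

\section{COLLAPSE FOR STEEP POTENTIALS}\label{collapse}
We turn to Theorem \ref{T2}. Its hypothesis says that sound travels only a
finite comoving distance. We place a slightly closed universe in a ball, in
the spirit of the classical constructions for dust \cite{os}, and show that
pressure cannot reach its centre before it collapses. In this section
$c=V/\rho$ is the local sound speed.

As $V$ is decreasing, the hypothesis gives $V=o(\phi^{-7/3})$. By
Section~\ref{frw}, $\bar\rho\sim4/(3\phi^2)$. Let $a_0,H_0$ be the homogeneous
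values at $\phi_0$. Choose a smooth $\psi(r)$ equal to $1$ for $r\le3/2$ and
to $0$ for $r\ge2$. On $\phi=\phi_0$ prescribe
\begin{equation}
\begin{gathered}
h=a_0^2\Big(\frac{dr^2}{1-kr^2\psi}+r^2d\Omega^2\Big),\\
\theta=3H_0,\qquad\sigma=0,\qquad\rho=3H_0^2+\tfrac12R_h .
\end{gathered}
\end{equation}
The constraints hold, and the data tend smoothly to the homogeneous data as
$k\to0$. They are flat FRW data for $r\ge2$ and closed FRW data for $r\le3/2$.

\subsection{DYNAMICS OF THE CLOSED CORE}
Let $a_k$ be the scale factor of the FRW solution with the data of the core,
so that $\dot a_k^2+k=\rho a_k^2/3$. We include the flat case $k=0$. Put
$\varrho=\sqrt{\rho^2-V^2}=\rho\sqrt X$ and $Q=\varrho a_k^3$. Energy
conservation reads
\begin{equation}
\frac{dQ^2}{d\phi}=-a_k^6\,\frac{dV^2}{d\phi}\ge0 . \label{Q}
\end{equation}
The initial value $Q_0$ is at least that of the flat solution. By (\ref{Q}) it
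is therefore bounded below independently of large $\phi_0$. Also
$a_0^3\le CQ_0\phi_0^2$.

As long as $c\le1/2$ and $Q\le2Q_0$, the Friedmann equation gives
$|da_k^{3/2}/d\phi|\le CQ_0^{1/2}$. Hence, with absolute constants,
\[
a_k^3\le CQ_0\phi^2,\quad c\le\frac{Va_k^3}{Q_0}\le C\phi^2V,\quad
\frac{Q^2}{Q_0^2}\le1+C\!\int_{\phi_0}^\infty\!\phi^4\Big|\frac{dV^2}{d\phi}\Big|d\phi .
\]
The last integral tends to zero as $\phi_0\to\infty$, by integration by parts.
So for large $\phi_0$ both assumed bounds improve, and they hold as long as
$a_k>0$. Enlarging $\phi_0$, we obtain for the comoving sound horizon
\begin{equation}
\int\frac{c\,dt}{a_k}\le\frac C{Q_0}\int Va_k^2\,d\phi
\le CQ_0^{-1/3}\int_{\phi_0}^\infty\phi^{4/3}V\,d\phi\le\frac12 ,
\label{hor}
\end{equation}
uniformly in $k\ge0$.

For $k>0$ the Friedmann equation gives $a_k\le CQ_0/k$, so
$\rho\ge k^3/(CQ_0^2)$. Moreover
\[
\ddot a_k=-\tfrac16\rho(1-3c^2)a_k\le-\tfrac1{24}\rho\,a_k .
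\]
By Sturm comparison, $a_k$ reaches zero after a proper time
$t_c\le CQ_0k^{-3/2}$, at a field value $\phi_c\le\phi_0+t_c$. There
$\rho\ge Q_0/a_k^3$ diverges.

\subsection{PROPAGATION WITHIN THE SOUND CONE}
A spherically symmetric rolling solution has the metric
$-N^2d\phi^2+\Lambda^2dr^2+S^2d\Omega^2$, where now $N=X^{-1/2}$. Put
$v=S_\phi/N$ and $\Gamma=S_r/\Lambda$, define $m$ by $\Gamma^2=1+v^2-2m/S$, and
let $\mathcal Q=\varrho\Lambda S^2$. Where $S$ and $\Gamma$ are positive, the
Misner--Sharp equations \cite{ms} and energy conservation give
\begin{gather*}
\rho_\phi+\frac{N(\rho+p)}{\Gamma\Lambda}\,v_r=-\frac{2N(\rho+p)v}S,\qquad
v_\phi+\frac{N\Gamma c^2}{\Lambda(\rho+p)}\,\rho_r
=-N\Big(\frac m{S^2}+\frac{pS}2\Big),\\
S_\phi=Nv,\qquad m_\phi=-\tfrac12NpS^2v,\qquad
\mathcal Q_\phi=-\frac{VV_{,\phi}}{\varrho^2}\,\mathcal Q .
\end{gather*}
This is a closed system for $(\rho,v,S,m,\mathcal Q)$. It has a positive
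diagonal symmetrizer, and its speeds are $0$ and $\pm Nc/\Lambda$. The
difference between a smooth solution and an FRW solution obeys a homogeneous
linear symmetric hyperbolic system whose principal coefficients are those of
the FRW solution. By the energy inequality, agreement of the two propagates
throughout regions bounded by the FRW sound rays. We call this \emph{acoustic
uniqueness}.

Let $r_-(\phi)$ be the ingoing sound ray of the closed solution from $r=3/2$,
and $r_+(\phi)$ the outgoing sound ray of the flat solution from $r=2$. By
(\ref{hor}), $r_-\ge1$ and $r_+\le5/2$. Suppose a rolling solution exists on
$[\phi_0,\phi_c]\times T^3$. We claim that for $\phi<\phi_c$ it is spherically
symmetric in $r<3$, equals the closed solution in $r\le r_-$, and equals the
flat solution outside the ball $r<r_+$.

These conditions are closed in $\phi$. Suppose they hold up to
$\phi_1<\phi_c$. Uniqueness within light cones shows that, for a short further
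time, the solution is spherically symmetric in $r<2.9$, flat FRW outside
$r<2.8$, and closed FRW in $r<1/2$. The isometries involved preserve $\phi$
and $u$, so they respect the comoving coordinates. For a short time we also
have $\Gamma>0$ on the annuli $1/4\le r\le r_-$ and $r_+\le r\le2.9$. Acoustic
uniqueness on these annuli extends the claim beyond $\phi_1$. So the claim
holds for all $\phi<\phi_c$. The central density then diverges as
$\phi\to\phi_c$, contradicting smoothness. This proves (a).

On $\mathbb R^3$ the maximal development is spherically symmetric, and its
centre is a timelike geodesic. Suppose this geodesic reaches proper time
$t_c$. The causal past of that point, cut off at the initial surface, is a
compact set $\mathcal K$. Let $\mathcal C(\phi_1)$ be the solid past sound
cone, in the closed solution, of the central point with $\phi=\phi_1$. Its
base lies in $r\le1/2$ by (\ref{hor}). Consider the values $\phi_1<\phi_c$ for
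which comoving coordinates exist on $\mathcal C(\phi_1)$ and the solution
equals the closed one there.

Values near $\phi_0$ have this property, by uniqueness within light cones.
The set of such values is open. Indeed, the coordinates extend to a
neighbourhood of the compact cone with $X,\Gamma>0$, and the argument for (a)
applies in a slightly larger cone. The set is also closed. The cones lie in
$\mathcal K$ and $X\ge3/4$ on them, so the flow lines of $u$ extend to the
limiting cone, where agreement follows by continuity. Hence the set contains
all $\phi_1<\phi_c$, and $\rho$ diverges on $\mathcal K$. This contradiction
proves (b).

\section{COSMOLOGICAL CONSEQUENCES}
The exponential potential of Ref.~\cite{scq} satisfies the hypothesis of
Theorem \ref{T2}, so its dust attractor is nonlinearly unstable in general
relativity. The theorem does not say whether the first failure is the
collapse of the core or an earlier one in the surrounding shell.

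Our hypotheses involve only the tail of the potential. One may keep the
exponential until after the end of inflation and continue it smoothly to
$\phi^{-n}$ with $2<n<7/3$. The inflationary solution is then unchanged, the
late universe is again dust, and all sufficiently small inhomogeneities decay
without caustics. Although the sound speed tends to zero, the comoving Jeans
length grows like $t^{7/3-n}$ and eventually exceeds the size of the torus.
This is the effect that the free streaming approximation misses.

Compactness of space is essential to the argument, and the allowed size of
the perturbations depends on the torus. We have not treated equality in
Theorem \ref{T1}(c), or potentials such as $\phi^{-2}/\ln\phi$, for which
$\beta=\mu$. We have included no other matter, so the reheating difficulty
described in Ref.~\cite{scq} remains.

\end{document}
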